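\documentstyle[preprint,aps]{revtex}
\begin{document}
\title{The Chiral Limit of Quenched Chiral Perturbation Theory\\for Matter Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The quenched chiral singularities of static baryons and heavy mesons are studied to all orders in the loop expansion. It is shown that each hairpin axial coupling costs two powers of the low energy scale. The leading singularities, which are therefore independent of these couplings, are then determined to all orders for the one-hadron partition function at zero quark mass. They are generated by a Schr\"odinger equation with potential $e^{x^2}$, and their series is Borel summable up to a mass shift. For light spin $1/2$ the sum oscillates in Euclidean time: the hadron is replaced by two multiplets with masses $M\pm i\Gamma$. The scale $\Gamma$ is calculated, including its prefactor.
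\end{abstract}

Quenched chiral perturbation theory (Q$\chi$PT) describes QCD without quark loops by pairing every quark with a ghost of the same mass \cite{BG,S}. Its Euclidean lagrangian for $\Sigma=e^{2i\Phi/f}$ begins with
\begin{equation}
{\cal L}={f^2\over8}{\rm Str}\,\partial_\mu\Sigma\,\partial_\mu\Sigma^\dagger+{M_0^2\over2}({\rm Str}\,\Phi)^2+\hbox{quark mass terms}.
\end{equation}
The second term gives the $\eta'$ a double pole. A loop containing this pole costs only a factor
\begin{equation}
\delta={M_0^2\over8\pi^2f^2},
\end{equation}
which does not vanish with the quark masses and is multiplied by infrared logarithms. No finite number of loops therefore describes the chiral limit. For the pion mass, Sharpe summed the leading logarithms \cite{S}.

Baryons \cite{LS} and heavy mesons \cite{B,SZ} have been treated at one loop. They couple to the $\eta'$ through a standard axial coupling $g$ and a hairpin axial coupling $h$, the latter multiplying $\partial_\mu{\rm Str}\,\Phi$. Chow \cite{C} showed that $h$ cancels from the one-loop quenched singularities. We know of no published determination of the higher loops, or of the chiral limit to which they lead.

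The first section extends Chow's result to all loops and reduces the leading singularities to a problem with one coupling. The second solves this problem for the one-hadron partition function, including all subleading logarithms and constants. The third sums the series and finds the hadron masses in the chiral limit.

\section{Hairpin Axial Couplings to All Orders}

We consider static matter fields with a conserved baryon or heavy quark number. For each quark $i$ and its ghost $\tilde\imath$, write
\begin{equation}
\Phi_{ii}=\phi_i+\sigma_i/2,\qquad\Phi_{\tilde\imath\tilde\imath}=\phi_i-\sigma_i/2,
\end{equation}
and call the off-diagonal entries $\pi$. With $P_i=(q^2+m_i^2)^{-1}$, the diagonal propagators are
\begin{equation}
\langle\phi_i\phi_l\rangle=-M_0^2P_iP_l,\qquad\langle\phi_i\sigma_l\rangle=\delta_{il}P_i,\qquad\langle\sigma_i\sigma_l\rangle=0.\label{prop}
\end{equation}
The $\pi$ fields have single poles. All other terms, including $(\partial\,{\rm Str}\,\Phi)^2$, are treated as vertices.

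Give derivatives and meson masses dimension one. The propagators are then homogeneous if $\phi$, $\pi$ and $\sigma$ have dimensions $0$, $1$ and $2$. Let $E$ be the common scale of the meson masses, external momenta and temperature. In dimensional regularization, a graph with vertices of dimensions $d_v$ scales relative to the leading power as $E^D$ times logarithms, where
\begin{equation}
D=\sum_{\rm mesonic}(d_v-4)+\sum_{\rm matter}(d_v-1).
\end{equation}

Now expand a purely mesonic supertrace in $\pi$ and $\sigma$. At zeroth order its argument is diagonal, with equal quark and ghost entries, so the supertrace vanishes. The term linear in $\pi$ has no diagonal entries and also vanishes. Every remaining term contains one $\sigma$ or two $\pi$'s. An operator of chiral order $k$ with $s$ such supertraces, counting ${\rm Str}\,\Phi$ as one, thus has
\begin{equation}
d_v\ge k+2s.
\end{equation}
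Mesonic operators have $s\ge1$, and parity excludes ${\rm Str}\,\Phi$ alone, so they have $d_v\ge4$. Matter vertices have $d_v\ge1$. A hairpin axial coupling has $k=s=1$ and $d_v\ge3$.

Hence {\sl at any number of loops and for any quark mass ratios, a term of degree $r$ in the hairpin axial couplings is suppressed by at least $E^{2r}$, up to logarithms, relative to the leading quenched singularities.} For example, its contribution to a mass is $O(m^{1+2r})$ times logarithms. At one loop this is the suppression found in Ref.~\cite{C}, whose $\eta'_\pm$ correspond to our $\phi$ and $\sigma$. The assignment of dimensions is borrowed from random field systems \cite{Cardy}.

Now set the quark masses to zero and keep the graphs with $D=0$. Multiplying $\Sigma$ by a common phase $e^{2i\phi/f}$ changes the kinetic term only by $\partial\phi\cdot\partial\,{\rm Str}\,\Phi$. The mesonic interactions of dimension four therefore contain only $\pi$ and the differences $\phi_i-\phi_l$. By Eq.~(\ref{prop}) these differences contract only with $\sigma$, which appears in no vertex that we keep. What remains is one Gaussian field $\phi$ with propagator $-M_0^2/q^4$.

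Let the lightest hadron multiplet have light spin $j$, and integrate out the heavier ones. Rotations and parity allow a single coupling of dimension one,
\begin{equation}
H_{\rm int}={2g\over f}\,{\bf J}\cdot\nabla\phi.
\end{equation}
Heavy mesons have $j=1/2$ and the $g$ of Ref.~\cite{SZ}. Octet baryons have $j=1/2$ and $g=3F-D$ in the notation of Ref.~\cite{LS}.

Since $\langle\phi(x)\phi(0)\rangle=(M_0^2/16\pi^2)\ln x^2$, the field $2g\nabla\phi/f$ has correlator $-a\,\delta^{bc}/\tau^2$ along the worldline, where
\begin{equation}
a=\lambda^2=4g^2\delta.
\end{equation}
Take space infinite and Euclidean time $\tau$ periodic with period $\beta$, and put $s=2\pi\tau/\beta$. Summing the images gives the one-hadron partition function
\begin{eqnarray}
Z_n&=&\Big\langle{\rm tr}\,{\rm P}\exp\int_0^{2\pi}ds\,\lambda\,{\bf J}\cdot({\bf p}+{\bf A}(s))\Big\rangle,\qquad n=2j+1,\label{Z}\\
\langle A^b(s)A^c(0)\rangle&=&\delta^{bc}K(s),\qquad K(s)=-{1\over4\sin^2(s/2)}.\nonumber
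\end{eqnarray}
We have removed the factor $e^{-\beta M}$ and the flavor and heavy spin multiplicities. The constant field ${\bf p}$ is auxiliary and will be set to zero at the end.

With the opposite sign of $a$, Eq.~(\ref{Z}) is the ohmic Bose--Kondo model, or spin impurity in a free scalar field. That model has been studied at low orders \cite{VBS,BGT} and at large spin \cite{BGT,CKMR,N}. Its coupling decreases in the infrared. The quenched coupling grows instead, so we need an exact solution at finite spin.

\section{Exact Form of the Quenched Chiral Singularities}

All quantities in this section are formal power series in the coupling. We take ${\bf p}$ along the third axis, write $\nu=\lambda p$, and regulate the kernel as
\begin{equation}
K(s)={1\over2}\sum_k|k|\,e^{-|k|/N}e^{-iks},\qquad N={\Lambda\beta\over2\pi}.
\end{equation}
We subtract the mass divergence and drop terms that vanish as $N\to\infty$. Only $\lambda$ is then renormalized, so at fixed $p$
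\begin{equation}
\partial_{\ln N}Z_n=B_j(a)\,\partial_aZ_n,\qquad B_j(a)=2\sum_{L\ge1}b_La^{L+1}.\label{RG}
\end{equation}
For spin $1/2$ write $T=Z_2=\sum_La^Lt_L(\nu)$. Then $t_0=2\cosh\pi\nu$, and
\begin{eqnarray}
t_1&=&\pi\int_0^{2\pi}ds\,K(s)\cosh\nu(\pi-s)\nonumber\\
&=&2\pi\nu\sinh\pi\nu\,\Big[\ln N-\gamma-{\Psi(1+i\nu)+\Psi(1-i\nu)\over2}\Big],\label{t1}
\end{eqnarray}
where $\Psi$ is the digamma function and $\gamma$ is Euler's constant. Thus $b_1=1$.

A renormalized graph is a distribution of finite order in the vertex times. It acts on exponentials of $\nu$ times bounded linear functions of those times. Together with rotational invariance, this gives a first property of $T$.

{\it (A) Each $t_L$ is an even entire function of order at most one.}

We will derive two more properties, show that the three determine $T$, and then exhibit the solution.

(1) {\it Dependence on the spin.}
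In the interaction picture, each order of Eq.~(\ref{Z}) is the trace of $e^{2\pi\nu J_3}$ times a rotational invariant built from ${\bf J}$ and $\lambda{\bf p}$. This invariant is a polynomial in $\nu J_3$ and ${\bf J}^2$, with coefficients entire in $\nu^2$. Powers of $\nu J_3$ act on the character $\sinh(\pi n\nu)/\sinh\pi\nu$ as polynomials in $\nu\partial_\nu$. Hence
\begin{equation}
Z_n=Z^+_n-Z^+_{-n},\qquad Z_n^+={e^{\pi n\nu}\over2\sinh\pi\nu}\,[1+O(a)],\label{split}
\end{equation}
where the coefficients in the bracket are polynomials in $n$ and are regular at $\nu=0$. The functions $n^le^{\pm\pi n\nu}$ are linearly independent. So Eq.~(\ref{RG}), and the fusion relation below, hold for $Z_n^+$ separately.

The function $Z_n^+$ is the trace over the infinite highest weight module. We use its Dyson--Maleev form
\begin{equation}
J_3=j-b^\dagger b,\qquad J_-=b^\dagger,\qquad J_+=(2j-b^\dagger b)b,
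\end{equation}
and integrate out ${\bf A}$. Because $\oint K=0$, the spin enters only through the constant $2\pi j\nu$ and the inverse propagators of the modes of $b$. As $N\to\infty$ these are
\begin{equation}
D_k=\nu+ik-\alpha|k|,\qquad\alpha=\pi ja.
\end{equation}
The remaining vertices are quartic, proportional to $a$, and independent of $j$. Therefore
\begin{equation}
\ln Z_n^+=2\pi j\nu+\sum_{L\ge0}a^LF_L(\alpha,\nu).\label{F}
\end{equation}
Here $F_0=-\sum_k\ln D_k$, and $F_L$ is a finite sum of graphs with $2L$ propagators.

In Eq.~(\ref{F}) the coefficient of $a^L$ at fixed $j$ has degree at most $L$ in $j$, for $L\ge1$. At this order, Eq.~(\ref{RG}) equates $2\pi j\nu b_L$ to terms that, by induction, have degree at most $L$. So $b_L$ has degree at most $L-1$. It is also a polynomial in $j(j+1)$, since the vertex counterterm is a vector made of $J$'s. In particular $b_1$ and $b_2$ do not depend on $j$.

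We now set $\ln N=0$, which turns the coupling of spin $j$ into a running coupling $a_j(\theta)$, with $\theta=\ln\beta+{\rm const}$. Integrating $da_j/d\theta=B_j$, we fix the constant by
\begin{equation}
\theta=-{G(a_j,\pi ja_j)\over2a_j}-{b_2\over2}\ln a_j.\label{theta}
\end{equation}
By the degree bound, $G$ is a power series with constant term one and no linear terms. All spins can thus be expressed through $a=a_{1/2}$, preserving the form of Eq.~(\ref{split}).

(2) {\it Fusion.}
Take a spin $1/2$ with coupling $\lambda_1$ and a spin $j$ with coupling $\lambda_2$. Join the two lines by the propagator
\begin{equation}
K_+(s)=\sum_{k>0}k\,e^{-k/N}e^{-iks}=K(s)+i\pi\delta_N'(s),
\end{equation}
where $\delta_N$ is a smeared delta function. Every such propagator carries positive frequency from one line to the other, while each line conserves frequency. All graphs containing $K_+$ therefore vanish, and the amplitude is $TZ_n$.

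On the other hand, $K_+-K$ is a contact term. The pair is therefore another regularization of a single line whose states are those of the tensor product. By locality of renormalization, it is equivalent to such a line with a general coupling ${\bf M}\cdot({\bf p}+{\bf A})$, where ${\bf M}$ is a vector operator. No mass matrix is generated: it would be proportional to $\Lambda$, whereas $TZ_n$ has no linear divergence for any $p$.

To first order the contact term inserts $-i\pi\lambda_1\lambda_2\oint\dot{\bf J}_1\cdot{\bf J}_2$. Using $\dot J_1^b=\lambda_1[J_1^b,J_1^c](p+A)^c$, we find
\begin{equation}
{\bf M}=\lambda_1{\bf J}_1+\lambda_2{\bf J}_2-i\pi\lambda_1^2\lambda_2[{\bf J}_1\cdot{\bf J}_2,{\bf J}_1]+O(\lambda^5).
\end{equation}
By the Wigner--Eckart theorem, the block from spin $j-1/2$ to spin $j+1/2$ is fixed by one number. This number is proportional to $\lambda_1-\lambda_2-(i\pi n/2)\lambda_1^2\lambda_2+O(\lambda^5)$. It vanishes to all orders for a unique series
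\begin{equation}
\lambda_1=\lambda_2+(i\pi n/2)\lambda_2^3+\cdots.
\end{equation}
Then ${\bf M}$ is triangular, and the trace splits into spins $j\pm1/2$. On these blocks ${\bf J}_1$ projects to $\pm{\bf J}/n$, so their couplings are $\lambda_2\pm(i\pi/2)\lambda_2^3+\cdots$.

Equivalent regularizations have the same renormalization group trajectories. A triangular ${\bf M}$ stays triangular along them, since counterterms are products of ${\bf M}$'s. The four values of $\theta$ therefore differ by constants, which can be read off from $d\lambda/d\theta=\lambda^3+\cdots$ as $\lambda\to0$. To all orders,
\begin{equation}
T(\theta+i\pi n/2)\,Z_n(\theta)=Z_{n+1}(\theta+i\pi/2)+Z_{n-1}(\theta-i\pi/2).\label{fusion}
\end{equation}
Shifts of $\theta$ are always at fixed $p$. With $Z_1=1$, this determines every $Z_n$ from $T$.

(3) {\it Analyticity.}
Define $R$ by
\begin{equation}
R(\theta)+{1\over R(\theta-i\pi)}=T(\theta),\qquad\ln R=\pi\nu+\sum_{L\ge1}a^Lr_L(\nu).\label{R}
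\end{equation}
At order $a^L$ this reads
\begin{equation}
t_L=2r_L\sinh\pi\nu+i\pi^2b_L\,\nu e^{-\pi\nu}+\cdots.\label{order}
\end{equation}
The omitted terms contain only $r_l$ and $b_l$ with $l<L$, and are absent for $L=1$. So the $r_L$ are unique, and are meromorphic with possible poles at integer multiples of $i$.

We claim that
\begin{equation}
R(\theta+i\pi n/2)={Z^+_{n+1}(\theta+i\pi/2)\over Z_n^+(\theta)}.\label{ratio}
\end{equation}
By Eqs.~(\ref{fusion}) and (\ref{R}), the two sides obey the same recursion in $n$. Their lowest order difference $\Delta_n$ would satisfy $e^{\pi\nu}\Delta_n=e^{-\pi\nu}\Delta_{n-1}$. It is a polynomial in $n$, so it vanishes. Equation (\ref{split}) now shows that the $r_L$ are regular at $\nu=0$.

To locate the other poles, expand Eq.~(\ref{ratio}) in $a_j$ at fixed $\alpha=\pi ja_j$ and $\nu_j=p\sqrt{a_j}$. Equation (\ref{theta}) gives
\begin{equation}
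{a(\theta+i\pi n/2)\over a_j(\theta)}=1+2i\alpha+O(\alpha^2,a_j),\qquad{a_{j+1/2}(\theta+i\pi/2)\over a_j(\theta)}=1+O(a_j),
\end{equation}
both being power series in $a_j$ and $\alpha$. Fix $k>0$ and put $\varepsilon=\nu_j+ik$.

Each order of the logarithm of the right side of Eq.~(\ref{ratio}) is a finite combination of the $F_L$ and their derivatives, with $F_0$ always differentiated. It therefore becomes a power series in $\varepsilon$ and $\alpha$ after multiplication by a finite power of $D_k=\varepsilon-\alpha k$.

Suppose that $r_L$ is the first coefficient with a pole at $-ik$. On the left side its argument is $\nu_j(1+i\alpha+\cdots)$. At order $a_j^L$ it therefore has a denominator $\varepsilon+\alpha k+\cdots$. This series does not divide any power of $\varepsilon-\alpha k$, which is a contradiction. We conclude:

{\it (B) Each $r_L$ is regular for ${\rm Im}\,\nu\le0$.}

(4) {\it Large field.}
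For large $\nu$ in a sector $|\arg\nu|\le\epsilon$, the spin stays in its lowest state except for excursions of duration $O(1/|\nu|)$. Integrate out these excursions and the modes of frequency $O(\nu)$. The result is a local functional of ${\bf p}+{\bf A}(s)$, normal ordered with respect to the infinite line kernel $-1/s^2$.

Let $\Pi(p)$ be its value at ${\bf A}=0$. By dimensional analysis, each order of $\Pi$ is $\nu$ times a polynomial in $\ln\nu$. The terms linear in ${\bf A}$ integrate to zero. The only other operator through dimension two is ${1\over2}\partial_b\partial_c\Pi:\!A^bA^c\!:$, averaged over the circle. Since $K=-1/s^2-1/12+O(s^2)$, we have $\langle:\!A^bA^c\!:\rangle=-\delta^{bc}/12$. This gives the third property.

{\it (C) At each order, and up to logarithms in the remainder,}
\begin{equation}
\ln T=\Pi-{a\over24}\nabla_\nu^2\Pi+O(\nu^{-2}),\qquad\nabla_\nu^2=\partial_\nu^2+{2\over\nu}\partial_\nu.\label{C}
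\end{equation}
At one loop this predicts a term $-\pi/(12\nu)$ in $t_1/t_0$, which agrees with Eq.~(\ref{t1}).

(5) {\it Uniqueness.}
Properties (A)--(C) are preserved by redefinitions $a\to a+O(a^2)$ at fixed $p$. Consider two series that satisfy them, each with its own beta function, and both with $t_0=2\cosh\pi\nu$ and $b_1=1$. Suppose that their $t_l$ and $b_l$ agree for $l<L$, and denote differences by $\Delta$. Equation (\ref{order}) gives
\begin{equation}
\Delta t_L-t_1\Delta b_L=2r\sinh\pi\nu,\qquad r=\Delta r_L-r_1\Delta b_L.
\end{equation}
By (A), $r$ is odd. By (B) it is then entire, and by (A) again its order is at most one. By (C), it is $O(\nu)$ times logarithms in a sector around the positive real axis, and hence also around the negative one. The two remaining sectors have opening less than $\pi$. The Phragm\'en--Lindel\"of and Liouville theorems give $r=c\nu$.

The difference of the two $\ln T$ at order $a^L$ is therefore $(t_1/t_0)\Delta b_L+c\nu\tanh\pi\nu$. Its $1/\nu$ term is $-\pi\Delta b_L/(12\nu)$. But Eq.~(\ref{C}) fixes that term from order $L-1$, so $\Delta b_L=0$.

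Finally, the redefinition $a\to a(1+2ca^L/\pi)$ shifts $t_L$ by $2c\nu\sinh\pi\nu$ and leaves $b_1,\dots,b_L$ unchanged. By induction, the two series agree up to a redefinition of the coupling.

(6) {\it The solution.}
Consider
\begin{equation}
\psi''(y)=(V-\nu^2)\psi,\qquad V=e^{2t+2y+ay^2}.\label{ode}
\end{equation}
Let $w=\int_{-\infty}^y\sqrt V\,dy$, expanded in $a$ before integration. Let $\psi_t\sim(2w')^{-1/2}e^{-w}$ be the solution that decays at $y\to+\infty$. The functions $\psi_{t\pm i\pi}$ solve the same equation and have opposite Wronskians with $\psi_t$. Hence
\begin{equation}
\psi_{t+i\pi}+\psi_{t-i\pi}=\tilde T\,\psi_t.\label{stokes}
\end{equation}

The substitution $y=c+y'/(1+ac)$ preserves the form of Eq.~(\ref{ode}). It changes $a$ to $a/(1+ac)^2$ and leaves invariant
\begin{equation}
p={\nu\over\sqrt a},\qquad\theta=t-{1\over2a}-{1\over2}\ln a.
\end{equation}
So $\tilde T$ depends only on $p$ and $\theta$. Its series at $t=0$ has the beta function
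\begin{equation}
{da\over d\theta}={2a^2\over1-a}.\label{beta}
\end{equation}

For (A), note that at $a=0$ we have $\psi_t=\pi^{-1/2}K_{i\nu}(e^{t+y})$ and $\tilde T=2\cosh\pi\nu$. In the variable $\ln w$, Eq.~(\ref{ode}) is Bessel's equation with a perturbation that is polynomial in $\ln w$ and $\nu^2$ at each order. Each $t_L$ is a finite sum of convergent iterated integrals of $K_{i\nu}$. It is therefore even, entire and of order at most one.

For (B), use the solution $\psi_-=e^{i\nu y}\sum_{l\ge0}c_l(y)e^{2l(t+y)}$, with $c_0=1$ and
\begin{equation}
(\partial_y+2l)(\partial_y+2l+2i\nu)\,c_l=e^{ay^2}c_{l-1}.
\end{equation}
At each order in $a$ the $c_l$ are polynomials in $y$, with poles only at $\nu=i,2i,\dots$, and the sum converges like a Bessel series. Let $Q(t)$ be the Wronskian of $\psi_t$ with $\psi_-$. At $a=0$ it is $\pi^{-1/2}(2e^{-t})^{i\nu}\Gamma(1+i\nu)$, which has no zeros. Since $\psi_-$ has period $i\pi$ in $t$, Eq.~(\ref{stokes}) shows that $R=Q(t+i\pi)/Q(t)$ solves Eq.~(\ref{R}). Its coefficients are regular for ${\rm Im}\,\nu\le0$, as required.

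For (C), put $U=V-\nu^2$. We apply the WKB expansion along a path from $+\infty-i\pi$ to $+\infty+i\pi$. The path passes between the turning points $\ln\nu\pm i\pi$ and to the left of $\ln\nu$, and can be chosen so that ${\rm Re}\int\sqrt U$ is monotonic. Up to logarithms in the remainder,
\begin{equation}
\ln\tilde T=\Pi+{1\over48}\int V''U^{-3/2}dy+O(\nu^{-3}),\qquad\Pi=\int U^{1/2}dy,
\end{equation}
with $w$ subtracted at the ends of the last integral. Direct differentiation gives
\begin{equation}
\nabla_\nu^2U^{1/2}=-2U^{-1/2}-VU^{-3/2},\qquad V''=2aV+2(1+ay)V'.
\end{equation}
One integration by parts then yields
\begin{equation}
\int V''U^{-3/2}dy=2a\int\big(VU^{-3/2}+2U^{-1/2}\big)dy=-2a\nabla_\nu^2\Pi.
\end{equation}
This is Eq.~(\ref{C}), so $\tilde T$ has all three properties.

In the variable $x=(1+ay)/\sqrt a$, the result of this section is the following. {\sl To all orders, and up to a redefinition of the coupling, the spin $1/2$ partition function is the Stokes multiplier (\ref{stokes}) of}
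\begin{equation}
\psi''(x)=\big(e^{2\theta+x^2}-p^2\big)\psi,\label{gauss}
\end{equation}
{\sl and the higher spins follow from Eq.~(\ref{fusion}).}

It remains to relate the $\theta$ of this equation to $\beta$. To first order in $a$, substitute $u=y+ay^2/2$ in $\Pi$, so that $dy=(1-au)du$. The required integrals follow by expanding the Euler beta function in
\begin{equation}
\int e^{su}\sqrt{e^{2u}-\nu^2}\,du=\nu^{1+s}\sin{\pi s\over2}\;{\rm B}\Big({s\over2},-{1+s\over2}\Big)
\end{equation}
about $s=0$. They give $\Pi=\pi\nu[1+a(1-\ln2\nu)]$. Comparison with Eq.~(\ref{t1}) shows that $a=a_0[1+2a_0(\ln2N-1-\gamma)+\cdots]$, where $a_0=4g^2\delta$ is the coupling at the cutoff. Integrating the beta function, we obtain
\begin{equation}
z\equiv\sqrt{2\pi}\,e^\theta=\Gamma\beta,\qquad
\Gamma={\mu\over\sqrt{8\pi g^2\delta}}\exp\Big(-{1\over8g^2\delta}\Big)\,[1+O(g^2\delta)],\label{Gamma}
\end{equation}
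with $\mu=2e^{-1-\gamma}\Lambda$.

No two-loop result was used in the derivation. Equation (\ref{beta}) nevertheless gives $b_2=1$, which is the known Bose--Kondo coefficient \cite{VBS,BGT} after $a\to-a$. A second check is given below.

Several ingredients come from earlier work. The relation between functional equations and Schr\"odinger operators is due to Dorey and Tateo \cite{DT}, and the use of analyticity in a half plane to Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}. Step (4) is modeled on Nozi\`eres' treatment of the Kondo problem \cite{Noz}. Gaiotto, Lee and Wu \cite{GLW} gave fusion relations and a conjectural equation for level $k$ Kondo lines. Equation (\ref{gauss}) was suggested to us by a large $k$ limit of theirs. Lukyanov and Zamolodchikov \cite{LZ} proposed a Gaussian potential for the spherical brane, a dissipative rotor, whose partition function is a different Wronskian. The derivation above assumes neither proposal.

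\section{Hadron Masses in the Chiral Limit}

We now set $p=0$ and treat Eq.~(\ref{gauss}) as an actual differential equation. Normalize its decaying solution by
\begin{equation}
\psi_\theta\sim(2w')^{-1/2}e^{-w},\qquad w=e^\theta\int_0^xe^{s^2/2}ds,
\end{equation}
and define ${\cal T}(\theta)$ by $\psi_{\theta+i\pi}+\psi_{\theta-i\pi}={\cal T}\psi_\theta$. This function is entire, and it is real for real $\theta$. We first show that it sums the series, and then take $\beta\to\infty$.

Both steps use the same change of variable. Let
\begin{equation}
\zeta(x)=\int_{i\infty}^xe^{s^2/2}ds={e^{x^2/2}\over x}\,E,\qquad E\sim\sum_{l\ge0}{(2l-1)!!\over x^{2l}}.
\end{equation}
This is the usual expansion of the error function, valid for $-\pi/4<\arg x<5\pi/4$. Put $e^\eta=e^\theta\zeta=w-iz/2$ and $\psi=(d\eta/dx)^{-1/2}\chi$. Using $d\eta/dx=x/E$ and $dE/d\eta=E^2/x^2+E(1-E)$, one finds
\begin{equation}
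{d^2\chi\over d\eta^2}=(e^{2\eta}+v)\chi,\qquad v={1\over4}\Big[1-\Big(1-{2\over x^2}\Big)E^2\Big]=-{3\over4x^4}+\cdots.\label{v}
\end{equation}

Take the three rays ${\rm Im}\,\eta=\pi l$, ${\rm Re}\,\eta\ge0$, with $l=0,\pm1$, and join them along the imaginary axis. Let $\chi_l$ be the solution asymptotic to $\pi^{-1/2}K_0(e^{\eta-i\pi l})$ on the $l$th ray. The kernel of its Volterra equation is bounded by a constant times $|v|e^{-{\rm Re}\,\eta}$. So the $\chi_l$ depend analytically on $v$ in the norm
\begin{equation}
\|v\|=\int|v|\,e^{-{\rm Re}\,\eta}\,|d\eta|,
\end{equation}
taken over this contour. For $v=0$ we have $\chi_1+\chi_{-1}=2\chi_0$. For small $\|v\|$, therefore,
\begin{equation}
\chi_1={\cal S}\chi_0+{\rm const}\cdot\chi_{-1},\qquad{\cal S}=2+O(\|v\|),\label{S}
\end{equation}
and ${\cal S}$ is an analytic functional of $v$.

First let $\theta=-1/(2a)-{1\over2}\ln a$, with $a$ small and $-\pi+\epsilon\le\arg a\le\pi/2-\epsilon$. On the contour we take the branch of $x$ given by
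\begin{equation}
ax^2-a\ln(ax^2)+2a\ln E=1+2a\eta,\qquad x^2\simeq{1\over a}+2\eta.\label{implicit}
\end{equation}
It stays large and within the sector where $E$ has its expansion. The solution $\chi_0$ corresponds to $e^{iz/2}\psi_\theta$, and $\chi_{\pm1}$ correspond to $e^{-iz/2}\psi_{\theta\mp i\pi}$. Hence ${\cal S}=e^{-iz}{\cal T}$. The expansion of $e^\eta$ in $a$ is the formal $w$ of step (6), so the expansion of ${\cal S}$ is the series $\tilde T$.

We use two standard facts \cite{Bal}. Expansions with remainders bounded by $C^LL!|a|^L$, called Gevrey expansions, are preserved by analytic maps and by the implicit function theorem. By Watson's theorem, a function with such an expansion in a sector wider than $\pi$ is its Borel sum.

The expansion of $E$ is Gevrey. By Eq.~(\ref{implicit}), $v$ is therefore analytic in $a\eta$ for $|a\eta|\le c$, and uniformly Gevrey in $a$. Its remainder after $L$ orders at fixed $\eta$ is then bounded by $[C|a|(L+|\eta|)]^L$. This bound also holds for $|a\eta|>c$, with a larger $C$, because there it exceeds both $|v|$ and the partial sum. Integration against $e^{-{\rm Re}\,\eta}$ gives a Gevrey bound in the norm. So ${\cal S}$ is Gevrey in a sector of opening $3\pi/2-2\epsilon$.

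It follows that $e^{-i\Gamma\beta}{\cal T}$ is the Borel sum taken just below the positive real axis. By conjugation, $e^{i\Gamma\beta}{\cal T}$ is the sum taken just above it. The two differ only by a shift of the hadron mass, as with the renormalon in the heavy quark pole mass \cite{BB}. We fix the mass counterterm so that the partition function is real, which gives ${\cal T}$.

At lowest order $v=-3a^2/4$ is constant. So ${\cal S}\simeq2\cos(\pi\sqrt v)=2+3\pi^2a^2/4+\cdots$, and this can be checked directly. At $p=0$ only the commutator part of the crossed two-loop graph survives in Eq.~(\ref{Z}). Integrating one propagator over the two arcs cut out by the other gives
\begin{equation}
{Z_n\over n}=1-j(j+1)\pi^2a^2\sum_{k\ge1}e^{-2k/N}\;\longrightarrow\;1+{\pi^2\over2}j(j+1)a^2,
\end{equation}
after the mass subtraction. For $j=1/2$ the two results agree.

Now let $\theta$ be real and large. The function $\zeta=-i\sqrt{\pi/2}\;{\rm erfc}(-ix/\sqrt2)$ has no zeros for ${\rm Im}\,x\ge0$. On the real axis its imaginary part is $-\sqrt{\pi/2}$, and at large $x$ we have $\ln\zeta\simeq x^2/2$. By the argument principle, $\ln\zeta$ maps the upper half plane one to one onto the plane with a tongue removed. The tongue lies in the half strip
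\begin{equation}
-\pi<{\rm Im}\ln\zeta<0,\qquad{\rm Re}\ln\zeta\ge\ln\sqrt{\pi/2}.
\end{equation}
Our contour, on which $\ln\zeta=\eta-\theta$, avoids the tongue. Along it Eq.~(\ref{v}) gives $|v|\le C/(1+|\eta-\theta|^2)$. Hence $\|v\|=O(\theta^{-2})$, and Eq.~(\ref{S}) applies again.

The rays $l=0,1$ pass above the tongue and end at $x\to+\infty$, as before. The ray $l=-1$ now passes below it and ends at $x\to-\infty$, where the decaying solution is $\psi_\theta(-x)$. Equation (\ref{S}) becomes
\begin{equation}
\psi_{\theta-i\pi}(x)=e^{iz}\,[2+O(\theta^{-2})]\,\psi_\theta(x)+{\rm const}\cdot\psi_\theta(-x).
\end{equation}
For real $x$ the functions $\psi_\theta(\pm x)$ are real. They are independent because the potential is positive. Adding the complex conjugate equation turns the left side into ${\cal T}\psi_\theta(x)$, and we read off ${\cal T}=4\cos z+O(\theta^{-2})$.

Restoring the mass factor gives our main result. {\sl For a static hadron of light spin $1/2$ with $g\ne0$, the Borel sum of the leading quenched singularities at zero quark mass is $Z=e^{-\beta M}{\cal T}$, independently of the hairpin axial couplings. At large $\beta$,}
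\begin{equation}
Z(\beta)=e^{-\beta M}\Big[4\cos\Gamma\beta+O\Big({1\over\ln^2\Gamma\beta}\Big)\Big],\label{main}
\end{equation}
{\sl with $\Gamma$ given by Eq.~(\ref{Gamma}).}

A spin doublet of real mass would give $2e^{-\beta M}$. Equation (\ref{main}) instead describes two states of mass $M+i\Gamma$ and two of mass $M-i\Gamma$, and $Z$ changes sign infinitely often. Neither its zeros nor the mass difference $2i\Gamma$ depend on the mass counterterm. In particular, they do not depend on the side from which the Borel sum is taken.

The size of the effect is sensitive to the parameters. Take $g^2=0.4$ and the range $\delta=0.05$--$0.15$ of Ref.~\cite{SZ}, at $\mu=1$ GeV. The leading term of Eq.~(\ref{Gamma}) then gives $\Gamma$ between about 3 and 100 MeV. The massless result should be relevant when $m_\pi\ll\Gamma$ and the spatial volume is large.

The result has three limitations. It concerns the leading power of Q$\chi$PT, so corrections in powers of $\Gamma$ over the chiral scale or the omitted mass splittings are not included. Q$\chi$PT is defined by its series, and we have not shown that a nonperturbative lattice definition reproduces the Borel sum. We have also not solved the crossover region $m_\pi\sim\Gamma$.

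In conclusion, the hairpin axial couplings drop out of the leading quenched singularities at every loop order. At zero quark mass these singularities can be summed for the partition function. The sum shows that static octet baryons and heavy mesons have a finite quenched chiral limit in which their masses are complex.

\end{document}
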